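\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ow}{\overline{w}}
\newcommand{\TN}{\mathit{TN}}

\begin{document}

\title{Gr\"obner bases and totally skew embeddings of closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57R40, 57R42 (primary), 57R20, 55R80, 13P10 (secondary)}

\begin{abstract}
A submanifold of a Euclidean space is totally skew if its tangent lines at distinct points are always skew. It was conjectured that every closed $n$-manifold has such an embedding in dimension $4n-2\alpha(n)+1$, where $\alpha(n)$ is the binary digit sum of $n$. A normal form calculation in mod $2$ cohomology shows that dimension $4n-\alpha(n)$ may be needed, so the conjecture fails unless $n$ is a power of two. We then prove an $h$-principle and deduce, for $n\geq8$, that dimension $4n-\alpha(n)+1$ always suffices, that the conjecture holds for powers of two, and that $4n-\alpha(n)$ is the optimal dimension for totally nonparallel immersions.
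\end{abstract}

\maketitle

\section{Introduction}

An embedding $f$ of an $n$-manifold $M$ into $\R^L$ is \emph{totally skew} if, for all $x\neq y$, the spaces $df(T_xM)$, $df(T_yM)$ and the vector $f(x)-f(y)$ span a space of dimension $2n+1$. An immersion is \emph{totally nonparallel} if the two tangent spaces always span a space of dimension $2n$. The least values of $L$ for which such maps exist are denoted by $N(M)$ and $\TN(M)$, so that $\TN(M)\leq N(M)$. Ghomi and Tabachnikov \cite{GT} posed the problem of finding $N(M)$ and proved that $N(M)\leq4n+1$. Let $\alpha(n)$ be the binary digit sum of $n$. Barali\'c, Prvulovi\'c, Stojanovi\'c, Vre\'cica and \v Zivaljevi\'c \cite{BPSVZ} found manifolds with $N(M)\geq4n-2\alpha(n)+1$. By analogy with Cohen's immersion theorem \cite{Cohen}, they conjectured that
\begin{equation}\label{conj}
N(M)\leq4n-2\alpha(n)+1
\end{equation}
for every compact manifold of dimension $n>1$.

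The obstructions in \cite{BPSVZ} live on the space of ordered pairs of points. Unordered configurations were used for $M=\R^n$ in \cite{BLZ}, and Norfolk \cite{Norfolk} determined $N(\R^n)$ for $n$ a power of two. Harrison \cite{Harrison} introduced $\TN(M)$ and proved by removal of singularities that $\TN(M)\leq4n-1$. By a theorem of Davis \cite{Davis}, this bound is attained by $\R P^n$ when $n$ is a power of two. These are the best general upper bounds known to us.

We show that for every $n\geq2$ there is a closed $n$-manifold $M_n$ with
\[N(M_n)\geq\TN(M_n)\geq4n-\alpha(n)\]
(Theorem \ref{lower}), and that every closed connected manifold of dimension $n\geq8$ satisfies
\[\TN(M)\leq4n-\alpha(n),\qquad N(M)\leq\min\{4n-\alpha(n)+1,\,4n-1\}\]
(Theorem \ref{upper}). Thus (\ref{conj}) is false whenever $n$ is not a power of two, and true for $n=8,16,32,\ldots$. Our argument resembles the scheme that Petrovi\'c, Prvulovi\'c and Radovanovi\'c \cite{PPR} used for Grassmannians: a known additive basis certifies a Gr\"obner basis, normal forms decide which characteristic classes vanish, and an $h$-principle turns information about bundles into maps. The Gr\"obner basis needed here is much simpler than theirs. On the other hand, Hirsch's theorem does not apply to our maps, and a substitute has to be proved.

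Section 2 describes the space of unordered pairs and the bundles involved. Section 3 contains the cohomological calculation and the counterexamples. The $h$-principle is proved in Section 4, and the upper bounds are derived from it in Section 5.

\section{The space of unordered pairs}

From now on $M$ is a closed connected smooth manifold of dimension $n\geq2$. Homology and cohomology have coefficients in $\Z_2$ unless others are shown. The total dual Stiefel--Whitney class of a manifold $Z$ is $\ow(Z)=w(TZ)^{-1}$.

Let $\widetilde B$ be obtained from $M\times M$ by replacing the diagonal with its normal sphere bundle. In a chart of $M$, the points of $\widetilde B$ near the boundary are triples $(\zeta,e,t)$ with $|e|=1$ and $t\geq0$, lying over
\[(x,y)=(\zeta+te,\ \zeta-te).\]
We regard $x$ as a map $\widetilde B\to M$. The interchange of $x$ and $y$ extends to a free involution $\tau$ of $\widetilde B$. The quotient $B=\widetilde B/\tau$ is a compact connected $2n$-manifold. Its interior $B^\circ$ is the space of unordered pairs of distinct points, and its boundary is the projectivized tangent bundle $P=P(TM)$. Let $\lambda$ be the line bundle associated with $\widetilde B\to B$, and let $u=w_1(\lambda)$. The restriction of $\lambda$ to $P$ is the tautological bundle.

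Put $E_0=TB$ and $E_1=TB\oplus\lambda$. We identify the fibre of $E_1$ over $\{x,y\}\in B^\circ$ with the space of functionals on $C^\infty(M)$ of the form
\begin{equation}\label{inner}
\phi(f)=\partial_vf(x)+\partial_{v'}f(y)+b\,(f(x)-f(y)),
\end{equation}
where $v\in T_xM$, $v'\in T_yM$ and $b\in\R$. The fibre of $E_0$ is given by $b=0$. A smooth map $f:M\to\R^L$ is a totally nonparallel immersion ($\varepsilon=0$), or a totally skew embedding ($\varepsilon=1$), exactly when $\phi(f)\neq0$ for all nonzero $\phi\in E_\varepsilon|_{B^\circ}$. Since $B^\circ\subset B$ is a homotopy equivalence, we obtain the following.

\begin{lemma}\label{necessary}
If $\TN(M)\leq L$, then $E_0$ embeds in the trivial bundle of rank $L$. If $N(M)\leq L$, then so does $E_1$.
\end{lemma}

Let $X=(\widetilde B\times[-1,1])/(\tau,-1)$ be the disc bundle of $\lambda$, with corners rounded. It is a compact $(2n+1)$-manifold whose tangent bundle is the pullback of $E_1$. Its boundary $Y$ consists of the points $[\beta,1]$ with $\beta\in\widetilde B$ and the points $[\beta,t]$ with $\beta\in\partial\widetilde B$. Sending either kind of point to $x(\beta)$ defines a continuous map $\pi:Y\to M$.

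We use Wu's formula for a closed manifold $Z$ in the form
\begin{equation}\label{wu}
\langle\ow(Z)\,c,[Z]\rangle=\langle Sq^{-1}c,[Z]\rangle,\qquad c\in H^*(Z),
\end{equation}
where $Sq^{-1}$ is the inverse of the total Steenrod square. Indeed, if $V$ is the Wu class, then $\ow(Z)c=Sq(V^{-1}Sq^{-1}c)$, and this has the same value on $[Z]$ as $V\cdot V^{-1}Sq^{-1}c$.

\begin{lemma}\label{vanish}
For every $c\in H^*(M)$ we have $\langle\ow(Y)\,\pi^*c,[Y]\rangle=0$.
\end{lemma}

\begin{proof}
By (\ref{wu}) this number equals $\langle Sq^{-1}c,\pi_*[Y]\rangle$, and $H_{2n}(M)=0$.
\end{proof}

Finally, we recall the additive basis provided by the projective bundle theorem.

\begin{theorem}[{\cite[Chapter 17]{Husemoller}}]\label{basis}
The algebra $H^*(P)$ is a free $H^*(M)$-module on $1,u,\ldots,u^{n-1}$, and $\sum_{j=0}^nw_j(M)u^{n-j}=0$ in it.
\end{theorem}

\section{Gr\"obner bases}

Write $H^*(M)=\Z_2[z_1,\ldots,z_k]/J$ with homogeneous generators $z_i$, and let $G_0$ be a Gr\"obner basis for $J$ with respect to some term ordering. Denote by $w_j$ and $\ow_j$ the normal forms of $w_j(M)$ and $\ow_j(M)$; they are zero for $j<0$. Order the terms of $\Z_2[z_1,\ldots,z_k,u]$ first by the exponent of $u$ and then by the given ordering. Let $I$ be the kernel of the map from this algebra onto $H^*(P)$, and put
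\[g_0=\sum_{j=0}^nw_ju^{n-j},\qquad g_m=ug_{m-1}+\ow_mg_0\quad(m\geq1).\]
These polynomials give the normal forms of the powers of $u$, and with them the classical formula for integration over $P$.

\begin{proposition}\label{groebner}
The set $G_0\cup\{g_0\}$ is a Gr\"obner basis for $I$. For $j\geq0$, the coefficient of $u^{n-1}$ in the normal form of $u^j$ is $\ow_{j-n+1}$. Consequently,
\begin{equation}\label{segre}
\langle c\,u^j,[P]\rangle=\langle c\,\ow_{j-n+1},[M]\rangle,\qquad c\in H^*(M).
\end{equation}
\end{proposition}

\begin{proof}
The set lies in $I$, and the leading term of $g_0$ is $u^n$. By Theorem \ref{basis}, the terms divisible by none of its leading terms form a basis of the quotient. As in \cite{PPR}, it follows from \cite[Proposition 5.38]{BW} that the set is a Gr\"obner basis.

The second claim is clear for $j<n$. We have $g_m=g_0\sum_{i=0}^m\ow_iu^{m-i}\in I$, so the coefficient of $u^{n+m-l}$ in $g_m$ is $\sum_{i=0}^m\ow_iw_{l-i}$. Modulo $J$, this is zero for $1\leq l\leq m$ and equals $\ow_{m+1}$ for $l=m+1$. This proves the claim for $j=n+m$. Formula (\ref{segre}) follows, because $H^{2n-1}(P)=H^n(M)u^{n-1}$.
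\end{proof}

The next proposition uses this calculation on the boundary to detect a class on all of $B$.

\begin{proposition}\label{criterion}
Let $2^r$ be the power of two with $n\leq2^r<2n$. Suppose that $c\in H^d(M)$, $d\geq1$, satisfies
\[\langle\ow_{2^r-n}\,Sq^{-1}c,[M]\rangle\neq0.\]
Then $\ow_{2n-d}(B)\neq0$ and $\TN(M)\geq4n-d$.
\end{proposition}

\begin{proof}
We pull classes back along $Y\subset X\to B$ without changing their names. Since $TY$ is stably the pullback of $TB\oplus\lambda$, we have $\ow(B)=(1+u)\ow(Y)$ on $Y$. The tautological section of $\lambda$ over $Y$ vanishes transversally along the copy of $P$ given by $t=0$. Hence $P\subset Y$ is dual to $u$ and has normal bundle $\lambda$. By Lemma \ref{vanish} and (\ref{wu}),
\begin{align*}
\langle\ow(B)\,\pi^*c,[Y]\rangle&=\langle u\,\ow(Y)\,\pi^*c,[Y]\rangle
=\langle\ow(P)(1+u)^{-1}c,[P]\rangle\\
&=\langle(1+Sq^{-1}u)^{-1}Sq^{-1}c,[P]\rangle.
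\end{align*}
The power series $\theta=\sum_{a\geq0}u^{2^a}$ satisfies $\theta(1+\theta)=u$. It follows that $Sq^{-1}u=\theta$ and $(1+\theta)^{-1}=\sum_{a\geq0}u^{2^a-1}$. By (\ref{segre}), the last number is therefore
\[\sum_{a\geq0}\langle\ow_{2^a-n}\,Sq^{-1}c,[M]\rangle.\]
A nonzero summand must have $0\leq2^a-n\leq n-d$, which forces $a=r$. So $\ow_{2n-d}(B)\neq0$. Every complement of $TB$ in a trivial bundle then has rank at least $2n-d$, and Lemma \ref{necessary} gives the bound.
\end{proof}

Let $n=n_1+\cdots+n_k$, where $n_1>\cdots>n_k$ are powers of two and $k=\alpha(n)$. Define
\[M_n=\R P^{n_1}\times\cdots\times\R P^{n_k}.\]

\begin{lemma}\label{count}
The equation $p_0+p_1+\cdots+p_k=2n$ has exactly one solution in powers of two such that $p_i\leq n_i$ for $1\leq i\leq k$. In this solution $n\leq p_0<2n$.
\end{lemma}

\begin{proof}
The inequalities for $p_0$ hold in any solution, and they determine $p_0$. If $k=1$, the solution is $p_0=p_1=n$. If $k\geq2$, then $p_0=2n_1$, and what remains is the same equation for $n-n_1$, with $p_1$ in the role of $p_0$. By induction it has exactly one solution. There $p_1\leq2n_2\leq n_1$, so the additional restriction on $p_1$ is satisfied.
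\end{proof}

\begin{theorem}\label{lower}
For every $n\geq2$ we have $N(M_n)\geq\TN(M_n)\geq4n-\alpha(n)$. In particular, (\ref{conj}) fails for every $n$ which is not a power of two.
\end{theorem}

\begin{proof}
Here the $z_i$ have degree one, $G_0=\{z_1^{n_1+1},\ldots,z_k^{n_k+1}\}$, and
\[\ow(M_n)=\prod_{i=1}^k(1+z_i)^{-n_i-1}=\prod_{i=1}^k(1+z_i+\cdots+z_i^{n_i-1}),\]
because $(1+z_i)^{2n_i}=1$. Take $c=z_1\cdots z_k$. Then $Sq^{-1}c$ is the sum of the terms $z_1^{p_1}\cdots z_k^{p_k}$ in which all $p_i$ are powers of two. The normal form of $\ow_{2^r-n}z_1^{p_1}\cdots z_k^{p_k}$ contains $z_1^{n_1}\cdots z_k^{n_k}$ exactly when all $p_i\leq n_i$ and $2^r+p_1+\cdots+p_k=2n$. By Lemma \ref{count} this happens for exactly one term. So Proposition \ref{criterion} applies with $d=\alpha(n)$. Finally, $4n-\alpha(n)>4n-2\alpha(n)+1$ when $\alpha(n)\geq2$.
\end{proof}

The smallest counterexample obtained is $\R P^2\times S^1$, which has no totally skew embedding in $\R^9$.

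\section{Removal of singularities}

In this section we prove a converse to Lemma \ref{necessary}. Following the method of Gromov and Eliashberg (\cite{GE}, \cite[Section 2.1]{Gromov}), also used in \cite{Harrison}, we replace the components of a bundle monomorphism by functions, one at a time. Near the end of this process the symmetry of second derivatives imposes a constraint over $\partial B$ which a bundle monomorphism need not satisfy. We avoid it by replacing the last few components simultaneously and allowing the result to degenerate over $\partial B$.

Fix $\varepsilon\in\{0,1\}$. For a functional $\phi$ and a function $f$ we write $\hat f(\phi)=\phi(f)$.

\begin{lemma}\label{extend}
The bundle of functionals $E_\varepsilon|_{B^\circ}$ extends to a smooth bundle $D\cong E_\varepsilon$ of functionals over $B$, and $f\mapsto\hat f$ is a continuous map from $C^\infty(M)$ to the space $\Gamma(D^*)$ of smooth sections. In a chart, the fibre of $D$ over $(x,\R e)\in P$ consists of the functionals
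\begin{equation}\label{outer}
\phi(f)=(a\,\partial_e^3+\partial_e\partial_v+\partial_{v'})f(x),\qquad a\in\R,\quad v,v'\in\R^n,
\end{equation}
where $a=0$ if $\varepsilon=0$.
\end{lemma}

\begin{proof}
For $t>0$, the fibre of $E_1$ at $(\zeta,e,t)$ is spanned by the functionals
\begin{gather*}
\frac{\partial_{v'}f(x)+\partial_{v'}f(y)}2,\qquad
\frac{\partial_vf(x)-\partial_vf(y)}{2t}=\frac12\int_{-1}^1\partial_e\partial_vf(\zeta+ste)\,ds,\\
\frac{3}{2t^3}\bigl(t\,\partial_ef(x)+t\,\partial_ef(y)-f(x)+f(y)\bigr)
=\frac34\int_{-1}^1(1-s^2)\,\partial_e^3f(\zeta+ste)\,ds.
\end{gather*}
For $E_0$ the last one is omitted. These expressions are smooth up to $t=0$, where they become $\partial_{v'}f$, $\partial_e\partial_vf$ and $\partial_e^3f$. As $v$ and $v'$ run through a basis, we get a frame which stays linearly independent at $t=0$. The transition matrix between two such frames can be computed locally from their values on finitely many functions, so it is smooth up to the boundary. The resulting family of spaces is $\tau$-invariant and descends to $B$. It is isomorphic to $E_\varepsilon$ because this is so over $B^\circ$.
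\end{proof}

Nonvanishing of the functionals (\ref{outer}) on a map is the local condition studied in \cite{Harrison} for $\varepsilon=0$ and in \cite{Norfolk} for $\varepsilon=1$.

Choose a metric on $D$. Its unit sphere bundle $S$ is a compact manifold of dimension
\[p=4n-1+\varepsilon.\]
We call its interior $S^\circ$ and its boundary $\partial S$ the \emph{strata}. The \emph{support} of $\phi\in S$ is the set of one or two points of $M$ underlying its base point. Whenever we use the point $x=x(\phi)$, we pass to the double cover of $S$ induced by $\widetilde B\to B$, and statements involving $x$ are meant for both lifts. The map $x$ is a submersion on each stratum.

\begin{definition}
An element $\phi\in S^\circ$, written as in (\ref{inner}), is \emph{regular} if $v\neq0$ and $v'\neq0$. In this case put $V_\phi=\R v$. An element $\phi\in\partial S$, written as in (\ref{outer}), is \emph{regular} if $a\neq0$ or $v\notin\R e$. Put $V_\phi=\R e$ if $a\neq0$, and $V_\phi=\R e+\R v$ if $a=0$.
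\end{definition}

These notions depend only on the base point and the principal symbols of $\phi$, so $V_\phi\subset T_xM$ is independent of the chart. If $\phi\in\partial S$ is regular and $a=0$, then the same functional also belongs to the fibre of $D$ over $(x,\R v)\neq(x,\R e)$. We denote its normalization in that fibre by $\phi^\dagger$.

\begin{lemma}\label{independent}
Let $\phi\in S$ be regular.
\begin{itemize}
\item[(a)] If $\psi\in S$ is regular and proportional to $\phi$ as a functional, then $\psi=\pm\phi$, or else $\phi^\dagger$ is defined and $\psi=\pm\phi^\dagger$.
\item[(b)] Let $\xi\neq0$ be tangent at $\phi$ to its stratum, and put $\dot\phi(f)=d\hat f(\xi)$. Then the functionals $\phi$ and $\dot\phi$ are linearly independent.
\end{itemize}
\end{lemma}

\begin{proof}
In a chart, we identify constant coefficient operators with elements of the symmetric algebra of $\R^n$, which has unique factorization.

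(a) The support of a regular element is its support as a distribution. This determines the base point if $\phi\in S^\circ$. If $\phi\in\partial S$, its principal symbol is $ae^3$, which determines $\R e$, or else $ev$, which determines the pair $\{\R e,\R v\}$.

(b) Suppose that $\dot\phi=\mu\phi$, and let dots denote derivatives along $\xi$. It suffices to show that $\xi$ is tangent to the fibre. For then $\dot\phi$ is $\xi$ itself, a nonzero element of that fibre of $D$ orthogonal to $\phi$, which is a contradiction.

If $\phi\in S^\circ$, the second order parts of $\dot\phi$ are $\dot xv$ and $\dot yv'$, so $\dot x=\dot y=0$. If $\phi\in\partial S$, then $\dot e\perp e$ and
\[\dot x(ae^3+ev+v')+\dot ae^3+3ae^2\dot e+\dot ev+e\dot v+\dot v'=\mu(ae^3+ev+v').\]
When $a\neq0$, degree four gives $\dot x=0$, and then degree three gives $\dot e=0$. When $a=0$, degree three gives $\dot xv=-\dot ae^2$, so $\dot x=0$ because $v\notin\R e$. Degree two now shows that $e$ divides $\dot ev$, so $\dot e=0$.
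\end{proof}

For $0\leq l\leq q$, consider the Fr\'echet space
\[\mathcal V_{q,l}=C^\infty(M)^{q-l}\times\Gamma(D^*)^l.\]
Replacing each function $f$ by $\hat f$, we regard $s\in\mathcal V_{q,l}$ as an odd map $S\to\R^q$. Its zero set $\Sigma$ is compact. We write $\Sigma^\circ=\Sigma\cap S^\circ$ and $\partial\Sigma=\Sigma\cap\partial S$.

\begin{lemma}\label{generic}
If $2q>2p-n$, then the following hold for a dense set of $s\in\mathcal V_{q,l}$.
\begin{itemize}
\item[(a)] Zero is a regular value of $s$ on each stratum, and all elements of $\Sigma$ are regular.
\item[(b)] On $\Sigma^\circ$ and on $\partial\Sigma$, the differential of $x$ at any point $\phi$ is injective, and its image meets $V_\phi$ only in $0$.
\item[(c)] If $\phi\in\Sigma^\circ$ and $\psi\in\Sigma\setminus\{\pm\phi\}$, then $\phi$ and $\psi$ have disjoint supports.
\item[(d)] If $q+l\geq4n-1$, then (c) also holds for $\phi\in\partial\Sigma$.
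\end{itemize}
\end{lemma}

\begin{proof}
We use the usual transversality argument. Let $\Lambda_z:\mathcal V_{q,l}\to\R^m$ be a smooth family of surjective linear maps, given by evaluating $s$ and its derivatives, with $z$ in a manifold $Z$. Then, for a residual set of $s$, zero is a regular value of $z\mapsto\Lambda_zs$. Indeed, over a compact subset of $Z$ this condition is open, and it is dense by Sard's theorem applied to a finite-dimensional space of perturbations on which the $\Lambda_z$ remain surjective. If $\dim Z<m$, the conclusion is that $\Lambda_zs$ never vanishes. We apply this to finitely many families. Since $\Gamma(D^*)$ contains all the $\hat f$, linear independence of functionals on $C^\infty(M)$ gives surjectivity for both kinds of components.

(a) The map $s\mapsto s(\phi)\in\R^q$ is always surjective. The elements which are not regular form finitely many manifolds, of dimension $p-n$ in $S^\circ$ and $3n-1$ in $\partial S$, and $3n-1\leq p-n<q$.

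(b) Consider pairs $(\phi,\xi)$ where $\phi$ is regular and $\xi$ is a unit vector tangent to its stratum, with $dx(\xi)\in V_\phi$. Over $S^\circ$ they form a manifold of dimension $p+(p-n)$. Over $\partial S$, treating $a\neq0$ and $a=0$ separately, they form manifolds of dimension at most $(p-1)+(p-n)$. By Lemma \ref{independent}(b), the map $s\mapsto(s(\phi),ds(\xi))\in\R^{2q}$ is surjective. So generically it vanishes at no such pair. By (a), this is the assertion.

(c) Pairs $(\phi,\psi)$ of linearly independent functionals with $x(\phi)=x(\psi)$ form finitely many manifolds of dimension at most $2p-n$. For them, $s\mapsto(s(\phi),s(\psi))\in\R^{2q}$ is surjective. So generically any two elements of $\Sigma$ whose supports meet are proportional, and Lemma \ref{independent}(a) applies.

(d) It remains to exclude the possibility that $\phi,\phi^\dagger\in\Sigma$. The elements for which $\phi^\dagger$ is defined form a manifold of dimension $4n-2$. Evaluate all components of $s$ at $\phi$, and the last $l$ components at $\phi^\dagger$. The base points are different, so this gives a surjection onto $\R^{q+l}$, and $q+l>4n-2$.
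\end{proof}

\begin{lemma}\label{peak}
Let $s$ be as in Lemma \ref{generic}, and let $O$ be a neighbourhood of $\phi_0$ in $\Sigma$.
\begin{itemize}
\item[(a)] If $\phi_0\in\Sigma^\circ$, there is $g\in C^\infty(M)$ with $\phi_0\in\{\phi\in\Sigma\mid\phi(g)>0\}\subset O$.
\item[(b)] If $\phi_0\in\partial\Sigma$ and $q+l\geq4n-1$, there is $g\in C^\infty(M)$ with $\phi_0\in\{\phi\in\partial\Sigma\mid\phi(g)>0\}\subset O$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $K=\Sigma$ in case (a) and $K=\partial\Sigma$ in case (b). Let $U\subset O$ be a small open neighbourhood of $\phi_0$ in $K$, lifted to the double cover, and let $x_0=x(\phi_0)$. By Lemma \ref{generic}(b), $x(U)$ is a submanifold whose tangent space at $x_0$ meets $V_{\phi_0}$ trivially. The union of the supports of the elements of $K\setminus(U\cup-U)$ is compact, and it misses $x_0$ by Lemma \ref{generic}(c),(d). Once $U$ is fixed, we may therefore choose a smooth function $\rho\geq0$ with $\rho(x_0)>0$ whose support misses this union. In case (a) we also require that it miss the points $y(\phi)$, $\phi\in U$. It now suffices to find a multiple $g$ of $\rho$ such that $\hat g\geq0$ on $U$ and $\hat g(\phi_0)>0$. In each case below, $U$ is first shrunk so that the stated inequalities hold throughout $U$.

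In case (a), choose $h$ vanishing on $x(U)$ with $\partial_vh(x)>0$, and let $g=\rho h$. Then $\phi(g)=\rho\,\partial_vh$ at $x(\phi)$, for $\phi\in U$.

In case (b), suppose first that $a(\phi_0)\neq0$. Choose $h$ vanishing on $x(U)$ with $a\,\partial_eh(x)>0$, and let $g=\rho h^3$. Then $\phi(g)=6a\rho\,(\partial_eh)^3$ on $U$.

Suppose finally that $a(\phi_0)=0$. The map $(\phi,t)\mapsto x(\phi)+te(\phi)$ is an immersion at $(\phi_0,0)\in U\times\R$, and $v(\phi_0)$ is not tangent to its image. Choose $h_2$ vanishing on this image for small $|t|$, with $\partial_vh_2(x)>0$. Choose $h_1$ vanishing on $x(U)$, with $\partial_eh_1(x)>0$. Let $g=\rho h_1h_2$. For $\phi\in U$, the function $g$ vanishes to second order at $x(\phi)$, and both $g$ and $h_2$ vanish on a segment through $x(\phi)$ in the direction $e(\phi)$. Hence $\phi(g)=\rho\,\partial_eh_1\,\partial_vh_2$, as required.
\end{proof}

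\begin{theorem}\label{hprinciple}
Let $d\geq1$.
\begin{itemize}
\item[(a)] If $4d<n+2$, then $\TN(M)\leq4n-d$ if and only if $E_0$ embeds in the trivial bundle of rank $4n-d$.
\item[(b)] If $4d<n$, then $N(M)\leq4n-d$ if and only if $E_1$ embeds in the trivial bundle of rank $4n-d$.
\end{itemize}
\end{theorem}

\begin{proof}
Necessity is Lemma \ref{necessary}. Let $L=4n-d$, and let $\varepsilon=0$ in (a) and $\varepsilon=1$ in (b). The hypothesis on $d$ says precisely that $2(L-d)>2p-n$, so Lemma \ref{generic} is available for all $q\geq L-d$. A bundle embedding gives an element of $\mathcal V_{L,L}$ without zeros on $S$.

We begin with a construction which will be used twice. Suppose that $(s,\sigma)$ has no zeros on $S$, where $s\in\mathcal V_{q,l}$, $q\geq L-d$ and $\sigma\in\Gamma(D^*)^{L-q}$. As $S$ is compact, we may perturb $s$ so that this remains true and $s$ is as in Lemma \ref{generic}. For a smooth map $F:M\to\R^{L-q}$, define
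\[Q_F(\phi)=\phi(F)\cdot\sigma(\phi),\qquad\phi\in\Sigma.\]
This is even in $\phi$ and linear in $F$. Given $\phi_0\in\Sigma$, apply Lemma \ref{peak} to the neighbourhood on which $\sigma(\phi)\cdot\sigma(\phi_0)>0$, and put $F_{\phi_0}=g\,\sigma(\phi_0)$. Then $Q_{F_{\phi_0}}$ is positive at $\phi_0$. It is nonnegative on $\Sigma$ in case (a) of that lemma, and nonnegative on $\partial\Sigma$ in case (b).

Suppose now that $\mathcal V_{L,l+1}$ contains an element without zeros, where $l\geq d$. Write it as $(s,\sigma)$ with $s\in\mathcal V_{L-1,l}$. Since $L-1+l\geq4n-1$, both cases of Lemma \ref{peak} apply. By compactness, a finite sum $F'$ of maps $F_{\phi_0}$ with $\phi_0\in\partial\Sigma$ has $Q_{F'}>0$ on $\partial\Sigma$. The set where $Q_{F'}\leq0$ is then a compact subset of $\Sigma^\circ$. Adding large positive multiples of finitely many $F_{\phi_0}$ with $\phi_0\in\Sigma^\circ$, we obtain a function $F$ with $Q_F>0$ on all of $\Sigma$. Thus $(F,s)\in\mathcal V_{L,l}$ has no zeros.

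By descending induction, $\mathcal V_{L,d}$ contains an element without zeros. Write it as $(s,\sigma)$, where now $s\in\mathcal V_{L-d,0}$ is a map $M\to\R^{L-d}$, and apply the construction again, using only case (a) of Lemma \ref{peak}. Choose $\phi_1,\phi_2,\ldots\in\Sigma^\circ$ so that the sets $\{Q_{F_{\phi_i}}>0\}$ cover $\Sigma^\circ$. If the numbers $c_i>0$ decrease fast enough, the series $F=\sum c_iF_{\phi_i}$ converges in $C^\infty(M,\R^d)$, and $Q_F>0$ on $\Sigma^\circ$. The smooth map $f=(s,F):M\to\R^L$ then satisfies $\phi(f)\neq0$ for every $\phi\in S^\circ$. By Section 2, it is a map of the required kind.
\end{proof}

\section{Application to totally skew embeddings}

By Theorem \ref{hprinciple}, upper bounds follow from immersions of the manifolds $B$ and $X$. Cohen's theorem \cite{Cohen} states that every closed smooth manifold of dimension $m\geq2$ immerses in $\R^{2m-\alpha(m)}$. By doubling, it applies to compact manifolds with boundary as well. When $n$ is a power of two we need one dimension less for $X$ than it provides.

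\begin{lemma}\label{euler}
The bundle $E_1$ embeds in the trivial bundle of rank $4n-1$.
\end{lemma}

\begin{proof}
The space $X\simeq B$ has the homotopy type of a complex of dimension at most $2n-1$. So $TX$ has a complement $\nu$ of rank $2n-1$ in the trivial bundle of rank $4n$, and the only obstruction to a nowhere zero section of $\nu$ is its twisted Euler class. As the rank is odd, this class is the twisted Bockstein of $w_{2n-2}(\nu)$ \cite[\S38]{Steenrod}. Its Lefschetz dual $o\in H_2(X,Y;\Z)$ is therefore the Bockstein of
\[\eta=\ow_{2n-2}(X)\cap[X]\in H_3(X,Y).\]
Let $\Pi=\pi_*\partial:H_j(X,Y)\to H_{j-1}(M)$, with either coefficient group. We have $\partial\eta=\ow_{2n-2}(Y)\cap[Y]$, so $\Pi\eta=0$ by Lemma \ref{vanish}. Since $\Pi$ commutes with Bocksteins up to sign, $\Pi o=0$. It remains to show that $\Pi$ is injective on $H_2(X,Y;\Z)$.

The double cover $\widetilde X=\widetilde B\times[-1,1]$ of $X$ satisfies
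\[H_j(\widetilde X,\partial\widetilde X;\Z)\cong H_{j-1}(M\times M,\Delta;\Z),\]
where $\Delta$ is the diagonal. This group is zero for $j\leq1$ and is $H_1(M;\Z)$ for $j=2$. By the spectral sequence of the covering, the resulting map $H_1(M;\Z)\to H_2(X,Y;\Z)$ is surjective. It takes the class of a loop $\gamma$ avoiding a point $y_0$ to the class of the annulus $\gamma\times\{y_0\}\times[-1,1]$. The map $\pi$ sends one boundary circle of this annulus to $\gamma$ and the other to $y_0$. So, up to sign, $\Pi$ is a left inverse of a surjection, and hence it is injective.
\end{proof}

\begin{theorem}\label{upper}
Let $M$ be a closed connected manifold of dimension $n\geq8$. Then
\[\TN(M)\leq4n-\alpha(n)\qquad\mbox{and}\qquad N(M)\leq\min\{4n-\alpha(n)+1,\,4n-1\}.\]
\end{theorem}

\begin{proof}
First, $4\alpha(n)\leq n+1$. This is clear if $\alpha(n)\leq2$. If $\alpha(n)=3$, then $n\geq11$. If $\alpha(n)\geq4$, then $n+1\geq2^{\alpha(n)}\geq4\alpha(n)$.

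Since $\alpha(2n)=\alpha(n)$, Cohen's theorem immerses $B$ in $\R^{4n-\alpha(n)}$. Theorem \ref{hprinciple}(a) with $d=\alpha(n)$ gives the first inequality.

Lemma \ref{euler} and Theorem \ref{hprinciple}(b) with $d=1$ give $N(M)\leq4n-1$, which is all that is claimed when $\alpha(n)\leq2$. Let $\alpha(n)\geq3$. Since $\alpha(2n+1)=\alpha(n)+1$, Cohen's theorem immerses $X$ in $\R^{4n-\alpha(n)+1}$. The restriction of $TX$ to the zero section is $E_1$, so Theorem \ref{hprinciple}(b) applies with $d=\alpha(n)-1$.
\end{proof}

Let us compare this with Theorem \ref{lower}. For $n\geq8$, the largest value of $\TN(M)$ over closed connected $n$-manifolds is exactly $4n-\alpha(n)$. The largest value of $N(M)$ is exactly $4n-1$ if $n$ is a power of two, and then
\[N(\R P^n)=4n-1.\]
For the other $n\geq8$ it is either $4n-\alpha(n)$ or $4n-\alpha(n)+1$, and we do not determine which. The only dimensions in which the validity of (\ref{conj}) is left undecided are $2$ and $4$.

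The same results nearly determine $N(M)$ for the Grassmannian $G_{2,m}$ of planes in $\R^{m+2}$, where $m\geq4$ is a power of two. If $\omega_1,\omega_2$ are the Stiefel--Whitney classes of its canonical bundle, then $\ow(G_{2,m})=(1+\omega_1^2)(1+\omega_1+\omega_2)^{m-2}$ by \cite[p.~365]{HS}. The component of degree $2m-2$ is $\omega_1^2\omega_2^{m-2}$. It is nonzero, because all leading terms of the Gr\"obner basis in \cite{PPR} have exponent sum $m+1$. By Poincar\'e duality and (\ref{wu}), Proposition \ref{criterion} applies with $2^r=n=2m$ and $d=2$. Hence
\[8m-2\leq N(G_{2,m})\leq8m-1.\]

\begin{thebibliography}{99}

\bibitem{BPSVZ} Dj.~Barali\'c, B.~Prvulovi\'c, G.~Stojanovi\'c, S.~Vre\'cica and R.~\v Zivaljevi\'c, \emph{Topological obstructions to totally skew embeddings}, Trans. Amer. Math. Soc. \textbf{364} (2012), 2213--2226.

\bibitem{BW} T.~Becker and V.~Weispfenning, \emph{Gr\"obner Bases}, Graduate Texts in Mathematics 141, Springer, 1993.

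\bibitem{BLZ} P.~V.~M. Blagojevi\'c, W.~L\"uck and G.~M. Ziegler, \emph{On highly regular embeddings}, Trans. Amer. Math. Soc. \textbf{368} (2016), 2891--2912.

\bibitem{Cohen} R.~L. Cohen, \emph{The immersion conjecture for differentiable manifolds}, Ann. of Math. \textbf{122} (1985), 237--328.

\bibitem{Davis} D.~M. Davis, \emph{On the unordered configuration space $C(RP^n,2)$}, preprint, 2019.

\bibitem{GT} M.~Ghomi and S.~Tabachnikov, \emph{Totally skew embeddings of manifolds}, Math. Z. \textbf{258} (2008), 499--512.

\bibitem{Gromov} M.~Gromov, \emph{Partial Differential Relations}, Springer, 1986.

\bibitem{GE} M.~Gromov and Ya.~Eliashberg, \emph{Removal of singularities of smooth mappings}, Math. USSR Izv. \textbf{5} (1971), 615--639.

\bibitem{Harrison} M.~Harrison, \emph{Introducing totally nonparallel immersions}, Adv. Math. \textbf{374} (2020).

\bibitem{HS} H.~Hiller and R.~E. Stong, \emph{Immersion dimension for real Grassmannians}, Math. Ann. \textbf{255} (1981), 361--367.

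\bibitem{Husemoller} D.~Husemoller, \emph{Fibre Bundles}, 3rd ed., Springer, 1994.

\bibitem{Norfolk} Z.~Norfolk, \emph{A local condition for totally skew embeddings}, preprint, 2024.

\bibitem{PPR} Z.~Z. Petrovi\'c, B.~I. Prvulovi\'c and M.~Radovanovi\'c, \emph{Gr\"obner bases for (all) Grassmann manifolds}, arXiv:1305.0420.

\bibitem{Steenrod} N.~Steenrod, \emph{The Topology of Fibre Bundles}, Princeton University Press, 1951.

\end{thebibliography}

\end{document}
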